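\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}{Definition}
\newtheorem{problem}{Open Problem}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\mat}{mat}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sW}{\mathsf{W}}
\allowdisplaybreaks

\begin{document}

\title{Exponentially Small Soundness for Agreement Tests on Graphs and Hypergraphs, and the Threshold of the Two-Query Test}
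\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that every $k$-subset of $[n]$ carries a hypergraph with edges of size at most $d$. Dinur, Filmus and Harsha proved that if these local hypergraphs almost always agree on a random common $t$-set, then almost all of them are restrictions of one global hypergraph. The low-acceptance (``1\%'') regime has been analyzed for $d=1$, which is direct product testing. We settle it for every $d$. For all $n\ge k\ge 2t$ we prove the following.
\begin{itemize}
\item If the three-query Z-test accepts with probability $\eps$, then one global hypergraph coincides with an $\eps/4$ fraction of the local ones after $(Ck/t)^d\ln(4/\eps)$ vertices are deleted from each. For $t\le k/4$, the number of deletions is optimal up to the absolute constant $C$. For fixed $d$ and $t=\Theta(k)$, the test has soundness $\exp(-\Omega(k))$.
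\item Under the same hypothesis, the local and global hypergraphs agree exactly, with probability $\mathrm{poly}(\eps)$, on a random subset of expected size $\Omega(t/d^2)$. We also obtain an agreement theorem for local data of unbounded arity.
\item The two-query V-test forces global structure once its acceptance probability exceeds $1/(2\lfloor k/t\rfloor-1)$. When $t$ divides $k$, this is exactly the threshold $t/(2k-t)$ set by the min-hash example. To our knowledge the exact threshold is new even for $d=1$.
\end{itemize}
The proof combines Katona's bound on intersecting families, a sequential coupling, and a maximal inequality that controls plurality decoding without a union bound over edges.
\end{abstract}

\section{Introduction}

An agreement test receives a table that is supposed to list the restrictions of a global object to many small sets. It reads a few entries and checks that they coincide where they overlap. Goldreich and Safra~\cite{GS00} introduced such tests as a combinatorial substitute for low degree tests, and they are now a standard component of PCP constructions~\cite{DR06,IKW12,BMV24}.

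The best understood case is \emph{direct product testing}, in which the global object assigns a symbol to each element of $[n]$. Dinur, Filmus and Harsha~\cite{DFH25} introduced a higher-dimensional version, in which symbols are assigned to sets of up to $d$ elements. The global object can then be a graph, a hypergraph, or the list of coefficients of a multilinear polynomial of degree $d$.

\begin{defn}\label{def:tests}
Let $n\ge k\ge 2t$ and $d$ be positive integers, and let $\Sigma$ be a finite alphabet. An \emph{edge} is a nonempty subset of $[n]$ of size at most $d$. A \emph{coloring} of $S\subseteq[n]$ maps the edges contained in $S$ to $\Sigma$. We write $f\equiv_T g$ if $f$ and $g$ agree on every edge contained in $T$. An \emph{ensemble} $\cF=\{f_S\}$ of \emph{arity} $d$ consists of a coloring $f_S$ of each $k$-set $S\subseteq[n]$.
\begin{itemize}
\item The \emph{V-test} picks a uniform $t$-set $A$ and independent uniform $k$-sets $S,S'\supseteq A$. It accepts iff $f_S\equiv_A f_{S'}$.
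\item The \emph{Z-test} picks independent uniform $t$-sets $A,B$, and then independent uniform $k$-sets $S_0\supseteq A$, $S\supseteq A\cup B$ and $S_1\supseteq B$. It accepts iff $f_{S_0}\equiv_A f_S$ and $f_S\equiv_B f_{S_1}$.\footnote{The sets $A,B$ are often required to be disjoint. In our test they are disjoint with probability at least $1-t^2/n$. So for $n\ge 2t^2$ our results apply to that variant too, with the acceptance probability halved.}
\end{itemize}
\end{defn}

The high-acceptance regime is understood for all $d$. If the V-test rejects with probability $\delta$, then all but an $O_{d,t/k}(\delta)$ fraction of the $f_S$ are restrictions of one global coloring. This is due to Dinur and Steurer~\cite{DS14} for $d=1$ and to Dinur, Filmus and Harsha~\cite{DFH25} in general.

Constructions with small soundness error need the \emph{low-acceptance} regime, where the test is only known to accept with a small probability $\eps$. For $d=1$, Dinur and Goldenberg~\cite{DG08} showed that the V-test implies global structure for some $\eps=k^{-\Omega(1)}$, and that a polynomial lower bound on $\eps$ is necessary. Impagliazzo, Kabanets and Wigderson~\cite{IKW12} introduced the Z-test and reached $\eps=\exp(-\Omega(\sqrt k))$. Dinur and Livni Navon~\cite{DL23} then reached the optimal $\eps=\exp(-\Omega(k))$. We know of no corresponding theorem for any $d\ge2$. The basic question is whether local graphs that agree 1\% of the time must come, in part, from a global graph.

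\subsection{Our Contribution}

We answer this question affirmatively for every arity, down to exponentially small $\eps$.

For $d\ge2$ some care is needed in saying that $f_S$ is close to a global coloring. Two graphs on $k$ vertices that differ in a perfect matching agree on all but about a $1/k$ fraction of the pairs, but they almost never agree on a random half of the vertices. Two graphs that differ in a star can differ on more pairs, yet they agree on a random half with probability at least $1/2$. What the tests detect is the number of \emph{vertices} responsible for the differences.

\begin{defn}
For colorings $f,g$ and a set $S$, the \emph{deletion distance} is
\[
\del_S(f,g)=\min\{|X| : f\equiv_{S\setminus X}g\}.
\]
For $\sigma\in[0,1]$, let $\agr_{S,\sigma}(f,g)=\Pr_T[f\equiv_T g]$, where $T$ contains each element of $S$ independently with probability $\sigma$.
\end{defn}

\begin{theorem}\label{thm:main}
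There are absolute constants $C,c>0$ such that the following holds for all $n\ge k\ge 2t$, all $d$ and all $\Sigma$. Suppose that the Z-test accepts $\cF$ with probability at least $\eps>0$, and let $r=\ln(4/\eps)$. Then there is a coloring $g$ of $[n]$ such that each of the following holds for at least an $\eps/4$ fraction of the $k$-sets $S$:
\begin{itemize}
\item[(a)] $\del_S(f_S,g)\le (Ck/t)^d\cdot r$.
\item[(b)] $\agr_{S,\sigma}(f_S,g)\ge(\eps/4)^{83}$, where $\sigma=\dfrac tk\cdot\dfrac{c}{d\cdot\min\{d,r\}}$.
\end{itemize}
\end{theorem}

For example, take graphs and $t=\lfloor k/2\rfloor$. Part (a) says that an $\eps/4$ fraction of the local graphs become induced subgraphs of one global graph after $O(\log(4/\eps))$ vertices are removed from each. This number does not depend on $n$ or $k$. Proposition~\ref{prop:tight} shows that the bound in (a) is optimal up to the value of $C$ when $t\le k/4$. In particular, the exponential dependence on $d$ is unavoidable there. Part (b) shows that it becomes polynomial when agreement is measured on a random subset. We have not tried to optimize the constants.

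\paragraph{The Threshold of the V-Test.}
Two queries cannot give exponentially small soundness~\cite{DG08}. Consider the ensemble in which $f_S$ is constantly equal to the least element of $S$, that is, to its min-hash~\cite{Bro97}. It passes the V-test with probability at least $t/(2k-t)$, and it has no global structure when $n$ is large (Proposition~\ref{prop:tight}). We show that this example is extremal whenever $t$ divides $k$.

\begin{theorem}\label{thm:V}
Let $m=\lfloor k/t\rfloor$ and $\eta>0$. If the V-test accepts $\cF$ with probability at least $\frac1{2m-1}+\eta$, then the Z-test accepts $\cF$ with probability at least $\eps=\eta^3/(8m)$. Hence the conclusions of Theorem~\ref{thm:main} hold with this $\eps$.
\end{theorem}

When $t$ divides $k$ we have $1/(2m-1)=t/(2k-t)$. For other $t$, the two bounds differ by a factor of $1+O(t/k)$.

\paragraph{The Fraction of Wrong Edges.}
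Part (a) of Theorem~\ref{thm:main} is vacuous when $t$ is much smaller than $k$, for instance when $d=2$ and $t=\sqrt k$. Part (b) still gives closeness in Hamming distance.

\begin{corollary}\label{cor:hamming}
In the setting of Theorem~\ref{thm:main}, at least an $\eps/4$ fraction of the $k$-sets $S$ have the following property: for every $1\le j\le\min\{d,k\}$, the colorings $f_S$ and $g$ differ on an $O(jd^2r/t)$ fraction of the $j$-subsets of $S$.
\end{corollary}

\paragraph{Unbounded Arity.}
An ensemble of arity $k$ labels every nonempty subset of $S$. It can therefore encode any local data that can be restricted to subsets, such as a function on the subcube $\{0,1\}^S$. The test remains sound in this generality.

\begin{corollary}\label{cor:unbounded}
There is an absolute constant $c'>0$ such that the following holds. Suppose that an ensemble of arity $k$ passes the Z-test with probability at least $\eps$, and let $\ell\le c'\sqrt{t/\ln(4/\eps)}$ be a positive integer. Then there is a coloring $g$ of $[n]$ such that $\agr_{S,\ell/k}(f_S,g)\ge(\eps/4)^{84}$ for at least an $\eps/4$ fraction of the $k$-sets $S$.
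\end{corollary}

For constant $\eps$, the two colorings thus agree, with constant probability, on all subsets of a random set of size $\Theta(\sqrt t)$ simultaneously.

\paragraph{Soundness Amplification.}
The tests can also enforce constraints. Suppose that every $j$-set $W\subseteq[n]$ comes with a list of allowed colorings of $W$. Forbidding an induced subgraph is one example.

\begin{corollary}\label{cor:csp}
Suppose that every coloring of $[n]$ violates at least a $\delta$ fraction of these constraints, while every $f_S$ satisfies all constraints with $W\subseteq S$. Then the Z-test accepts with probability at most $4\exp(-\Omega(\delta t/(jd^2)))$.
\end{corollary}

\subsection{Other Related Works}

For $d=1$, low-acceptance theorems are also known on sparse set systems. They were proved for certain bounded-degree high-dimensional expanders in~\cite{BLM24,DDL24,OS25}, and Dikstein and Hopkins~\cite{DH24} analyze agreement tests on high-dimensional expanders through reverse hypercontractivity. Bhangale, Khot, Liu and Minzer~\cite{BKLM24} prove a direct product theorem with polynomial bounds for sets that contain a constant fraction of $[n]$. Manurangsi~\cite{Man20} treats a small number of large random sets, with a test that accepts when two out of several functions agree. In the high-acceptance regime, Kaufman and Pham~\cite{KP26} recently obtained exact agreement theorems from one-sided spectral expansion. In these theorems the symbols sit on the points of the ground set. The results of~\cite{DFH25} are the closest to ours.

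\subsection{Organization}

Section~\ref{sec:overview} outlines the proof and Section~\ref{sec:prelim} collects the tools that we cite. Section~\ref{sec:decode} proves a decoding theorem for tables that are consistent up to a few deletions. Sections~\ref{sec:cluster} and~\ref{sec:table} build such a table from an ensemble that passes the Z-test, and Section~\ref{sec:together} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:consequences} derives Theorem~\ref{thm:V} and the corollaries, and gives the matching examples. Section~\ref{sec:open} lists open questions.

\section{Proof Overview}\label{sec:overview}

Suppose that the Z-test accepts with probability $\eps$, and let $r=\ln(4/\eps)$. The proof has three steps. Only the last one depends on $d$.

\paragraph{Finding a Consistent Cluster.}
We fix a $t$-set $A$ and a coloring of $A$. The \emph{cluster} consists of the sets $S\supseteq A$ whose colorings extend it. We want two members of the cluster that share a further random set $J$ to agree on $J$ up to a few deletions.

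Fix two colorings and the union $A\cup J$, and suppose for simplicity that $A$ and $J$ are disjoint. Call a choice of $J$ bad if the colorings agree on its complement but need $s$ deletions on $J$. If $J$ and $J'$ are both bad, then deleting $J\cap J'$ from $J$ leaves a subset of the complement of $J'$, where the colorings agree. So $|J\cap J'|\ge s$. By Katona's theorem, the fraction of bad choices is exponentially small in $s$.

\paragraph{Extending the Cluster to All Sets.}
The cluster has small density, and a typical set $Z$ of size $\Theta(t)$ may lie in none of its members. For instance, all members might avoid a fixed set of $rn/k$ elements. We therefore match $Z$ with a member that contains all but about $r$ of its elements, using a coupling that treats one coordinate at a time. This gives a coloring for \emph{every} $Z$. When the coupling is run on two correlated sets, its outputs are within relative entropy $O(r)$ of the experiment from the first step. The two colorings therefore have expected deletion distance $O(r)$ on the shared part.

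\paragraph{Plurality Decoding.}
Let $g(e)$ be the most popular color of $e$. Suppose that the coloring of $Z$ is wrong on $e$. We resample everything outside $e$ in two steps, half of the coordinates at a time. With probability at least $1/2$, the color of $e$ changes in one of the steps, and then some vertex of $e$ is deleted in that step. So every wrong edge contains a vertex that is often deleted when the resampling keeps $e$ fixed.

The difficulty is that $e$ is chosen after $Z$ is known, from about $t^d$ candidates. A maximal inequality shows that this freedom costs a factor that depends only on $d$. If we first keep each vertex with probability $\kappa\le 1/d$, it costs only a constant factor.

\paragraph{Remark on Techniques from Previous Works.}
Conditioning on the answer on $A$, and using the third query to turn the resulting local structure into global structure, follows~\cite{DG08,IKW12,DS14,DL23}. The plan of passing to a table that is defined almost everywhere, and then applying a robust high-acceptance theorem, appears in~\cite{DL23}. Our coupling is of the type introduced by Marton~\cite{Mar96}. The maximal inequality plays the role of the reverse union bound of~\cite{DFH25}, and we prove it with an expansion in the style of Efron and Stein~\cite{ES81}. The proof of Theorem~\ref{thm:V} examines $m$ intersections at once and asks whether two of them pass. This is the counting that relates value to weak agreement in~\cite{Mos15,Man20}, and we sharpen it with the inequality behind Border's theorem on auctions~\cite{Bor91}.

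\section{Preliminaries}\label{sec:prelim}

We write $\mu_p$ for the law of a random subset of $[n]$ that contains each element independently with probability $p$. We identify sets with their indicator vectors. We extend every local coloring to all edges of $[n]$ by a fixed symbol, so that any two colorings can be compared on any set.

Several times we identify a distribution \emph{by symmetry}. This refers to the following fact: if a random $k$-set always contains $W$, and its law is invariant under the permutations of $[n]$ that fix $W$ pointwise, then it is a uniform $k$-superset of $W$.

\subsection{Deletion Distance}

The quantity $\del_T$ satisfies the triangle inequality, and $\del_T(f,g)\le\del_{T'}(f,g)+|T\setminus T'|$ for all $T,T'$. Let $\mat_T(f,g)$ be the largest number of pairwise disjoint edges in $T$ on which $f$ and $g$ differ. It is nondecreasing in $T$. Deleting the vertices of a maximum such family shows that
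\begin{equation}\label{eq:mat}
\mat_T(f,g)\le\del_T(f,g)\le d\cdot\mat_T(f,g).
\end{equation}

\subsection{Intersecting Families}

A family of sets is \emph{$s$-intersecting} if any two of its members, not necessarily distinct, share at least $s$ elements.

\begin{theorem}[Katona~\cite{Kat64}]\label{thm:katona}
Let $\cH$ be an $s$-intersecting family of $a$-subsets of an $N$-set, where $1\le s\le a$. Then at least $|\cH|$ sets of size $a-s$ are contained in members of $\cH$. In particular, $|\cH|\le\binom N{a-s}$.
\end{theorem}

\subsection{Relative Entropy}

We write $\KL(Q\|P)=\E_Q\ln(Q/P)$, and we use the chain rule, convexity and the data processing inequality freely. We also need two standard inequalities. The first is Jensen's inequality, and the second is data processing applied to the indicator of $\cH$.

\begin{fact}\label{fact:kl}
Let $P,Q$ be distributions on a finite set.
\begin{itemize}
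\item[(i)] If $Q(\cH)=1$, then $\E_Q\varphi\le\KL(Q\|P)+\ln\E_P[\one_{\cH}e^{\varphi}]$ for every real function $\varphi$.
\item[(ii)] If $Q(\cH)\ge1/2$, then $P(\cH)\ge\frac14e^{-2\KL(Q\|P)}$.
\end{itemize}
\end{fact}

For $x\ge0$ and $y>0$, let $\Psi(x,y)=x\ln(x/y)-x+y\ge0$. Then $\KL(Q\|P)=\sum_\omega\Psi(Q(\omega),P(\omega))$. We put $\kl(q,p)=\Psi(q,p)+\Psi(1-q,1-p)$. The following elementary estimates are proved in Appendix~\ref{app:psi}.

\begin{lemma}\label{lem:psi}
Let $0<p<1$, $\beta=p/4$ and $q\in[0,1]$.
\begin{itemize}
\item[(i)] $(p/2-q)_+\le\kl(q,p)$.
\item[(ii)] If $0\le\theta\le\min\{q,\beta\}$, then the relative entropy of $(\theta,\,q-\theta,\,1-q)$ with respect to $(\beta,\,3\beta,\,1-p)$ is at most $4\kl(q,p)+5(\beta-\theta)$.
\end{itemize}
\end{lemma}

\section{Main Decoding Theorem}\label{sec:decode}

Fix $\pi\in(0,1/2]$ throughout this section.

\begin{defn}[Correlated Triple]
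Draw $Z,N\sim\mu_\pi$ and $I\sim\mu_{1/2}$ independently, and let $Z'=(Z\cap I)\cup(N\setminus I)$. We call $(Z,Z',I)$ a \emph{correlated triple} and denote its law by $\lambda$. The \emph{shared part} of the triple is $Z\cap I=Z'\cap I$.
\end{defn}

A \emph{table} assigns a coloring $h(Z,\zeta)$ of $[n]$ to every $Z\subseteq[n]$ and every value of a random seed $\zeta$. Seeds are always drawn independently of each other and of the input sets.

\begin{theorem}\label{thm:decode}
Let $h$ be a table with $\E\del_{Z\cap I}\big(h(Z,\zeta),h(Z',\zeta')\big)\le\Delta$, where $(Z,Z',I)\sim\lambda$. For each edge $e$, let $g(e)$ be a most likely value of $h(e\cup N,\zeta)(e)$, where $N\sim\mu_\pi$. Then for every $\kappa\in(0,1]$ and independent $Z\sim\mu_\pi$, $R\sim\mu_\kappa$,
\[
\E\mat_{Z\cap R}\big(h(Z,\zeta),g\big)\le 208\,\kappa d\,(1+12\kappa)^{d}\,\Delta.
\]
\end{theorem}

\subsection{A Maximal Inequality}

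Given a set $Z$ and an edge $e\subseteq Z$, draw $N\sim\mu_\pi$ and $I\sim\mu_{1/2}$ independently, and define
\[
Z_1=e\cup(Z\cap I)\cup(N\setminus I),\qquad Z_2=e\cup N.
\]
The two steps of the walk $Z,Z_1,Z_2$ are described by the triples
\[
X_1=\big(Z,\;Z_1,\;I\cup e\big),\qquad X_2=\big(Z_1,\;Z_2,\;([n]\setminus I)\cup e\big).
\]
Both lie in the support of $\lambda$, and both have $e$ inside their shared part. For a real function $\varphi$ on triples and $j\in\{1,2\}$, let $\sW_j\varphi(Z,e)=\E_{N,I}\varphi(X_j)$. A maximum over an empty set is taken to be $0$.

\begin{lemma}\label{lem:max}
For every $\varphi$, $j\in\{1,2\}$, $v\in[n]$ and $\kappa\in(0,1]$,
\[
\E_{Z\sim\mu_\pi,\,R\sim\mu_\kappa}\Big[\max_{e:\;v\in e\subseteq Z\cap R}\sW_j\varphi(Z,e)^2\Big]\le13\kappa\,(1+12\kappa)^{d}\,\E_\lambda\varphi^2 .
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_0^{\otimes n}$, where $\lambda_0$ is the law of $(Z_i,Z'_i,I_i)$, and let $\star=(1,1,1)$. Given $Z$ and $e$, the coordinates of $X_j$ are independent. Those in $e$ equal $\star$. A coordinate $i\notin e$ with $Z_i=x$ has a law $K_j(x)$ that we now describe. With $u$ a Bernoulli$(\pi)$ bit,
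\begin{itemize}
\item $K_1(x)$ is $(x,x,1)$ or $(x,u,0)$, with probability $1/2$ each;
\item $K_2(x)$ is $(u,u,1)$ or $(x,u,0)$, with probability $1/2$ each.
\end{itemize}
If $x$ is itself Bernoulli$(\pi)$, then both mixtures equal $\lambda_0$.

\emph{One coordinate.} For $\psi\in L^2(\lambda_0)$, let $m_x=\E_{K_j(x)}\psi$, and define two functions of a Bernoulli$(\pi)$ bit $x$ by
\[
\sA\psi(x)=m_x,\qquad\sD\psi(x)=x\cdot(\psi(\star)-m_1).
\]
We claim that
\begin{equation}\label{eq:contraction}
\|\sA\psi\|_2^2+\tfrac1{12}\|\sD\psi\|_2^2\le\|\psi\|_2^2 .
\end{equation}
Let $V=\|\psi\|_2^2-\|\sA\psi\|_2^2=\E_x\Var_{K_j(x)}\psi$. We must show that $V\ge\frac\pi{12}(\psi(\star)-m_1)^2$. For $j=1$, the law $K_1(1)$ gives mass $1/2$ to $\star$, so $V\ge\frac\pi2(\psi(\star)-m_1)^2$. For $j=2$, put $\psi_u=\psi(u,u,1)$. Each of the pairs $(u,x)=(1,0),(0,0),(0,1)$ has probability at least $\pi/2$. Therefore
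\[
V\ge\frac12\E_{u,x}(\psi_u-m_x)^2
\ge\frac\pi4\Big((\psi_1-m_0)^2+(m_0-\psi_0)^2+(\psi_0-m_1)^2\Big)
\ge\frac\pi{12}(\psi_1-m_1)^2 .
\]
Since $\psi_1=\psi(\star)$, this proves~\eqref{eq:contraction}.

\emph{All coordinates.} For $U\subseteq[n]$, let $\varphi_U$ be the function of $Z$ obtained from $\varphi$ by applying $\sD$ in the coordinates of $U$ and $\sA$ in the others. Inequality~\eqref{eq:contraction} says that $\psi\mapsto(\sA\psi,\sD\psi/\sqrt{12})$ is a contraction between Hilbert spaces. So is its $n$-th tensor power, which means that
\begin{equation}\label{eq:tensor}
\sum_{U\subseteq[n]}12^{-|U|}\,\E_Z\varphi_U(Z)^2\le\E_\lambda\varphi^2 .
\end{equation}
Moreover $(\sA+\sD)\psi(1)=\psi(\star)$, so $\sW_j\varphi(Z,e)=\sum_{U\subseteq e}\varphi_U(Z)$ whenever $e\subseteq Z$.

The maximum in the lemma is zero unless $v\in R$, which has probability $\kappa$. Condition on this event. Put $\kappa_v=1$ and $\kappa_i=\kappa$ for $i\ne v$, so that $U\subseteq R$ has conditional probability $\kappa_U=\prod_{i\in U}\kappa_i$. For every edge $e$ with $v\in e\subseteq Z\cap R$, the Cauchy--Schwarz inequality gives
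\[
\sW_j\varphi(Z,e)^2\le\prod_{i\in e}(1+12\kappa_i)\cdot\sum_{U\subseteq e}\frac{\varphi_U(Z)^2}{12^{|U|}\kappa_U}
\le13(1+12\kappa)^d\sum_{U\subseteq R}\frac{\varphi_U(Z)^2}{12^{|U|}\kappa_U}.
\]
The last sum does not depend on $e$, and its conditional expectation is the left side of~\eqref{eq:tensor}.
\end{proof}

\subsection{Charging Wrong Edges to Vertices}

\begin{proof}[Proof of Theorem~\ref{thm:decode}]
For every two colorings and every set, fix a deletion set of minimum size. Let $\varphi_v^\zeta(Z,Z',I)$ be the probability over $\zeta'$ that $v$ lies in the deletion set of $h(Z,\zeta)$ and $h(Z',\zeta')$ on $Z\cap I$. Let $\varphi_v=\E_\zeta\varphi_v^\zeta$. These functions take values in $[0,1]$, so
\begin{equation}\label{eq:budget}
\sum_v\E_\zeta\E_\lambda(\varphi_v^\zeta)^2\le\Delta\qquad\text{and}\qquad\sum_v\E_\lambda\varphi_v^2\le\Delta .
\end{equation}

Fix $Z$, $\zeta$ and an edge $e\subseteq Z$ with $h(Z,\zeta)(e)\ne g(e)$. Draw $Z_1,Z_2$ as above, together with fresh seeds $\zeta_1,\zeta_2$. The color $h(Z_2,\zeta_2)(e)$ has the distribution used to define $g(e)$. It therefore equals any given value other than $g(e)$ with probability at most $1/2$. So, with probability at least $1/2$, the color of $e$ changes in one of the two steps of the sequence $h(Z,\zeta)$, $h(Z_1,\zeta_1)$, $h(Z_2,\zeta_2)$. The deletion set of that step must meet $e$. By a union bound,
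\[
\sum_{v\in e}\Big(\sW_1\varphi_v^\zeta(Z,e)+\sW_2\varphi_v(Z,e)\Big)\ge\frac12 .
\]
The sum has at most $2d$ terms, so the sum of their squares is at least $1/(8d)$. Adding this bound over a family of disjoint wrong edges in $Z\cap R$ gives
\[
\mat_{Z\cap R}\big(h(Z,\zeta),g\big)\le8d\sum_{v\in[n]}\Big(\max_{v\in e\subseteq Z\cap R}\sW_1\varphi_v^\zeta(Z,e)^2+\max_{v\in e\subseteq Z\cap R}\sW_2\varphi_v(Z,e)^2\Big).
\]
Take expectations, apply Lemma~\ref{lem:max} for each $v$ and each fixed $\zeta$, and use~\eqref{eq:budget}. The result is at most $8d\cdot13\kappa(1+12\kappa)^d\cdot2\Delta$, as claimed.
\end{proof}

\section{Soundness Analysis I: A Consistent Cluster}\label{sec:cluster}

From here until the end of Section~\ref{sec:together}, the ensemble $\cF$ passes the Z-test with probability at least $\eps$. We set
\[
r=\ln(4/\eps)\ge\ln4,\qquad p=\frac t{4n},\qquad\pi=\frac p2,\qquad\beta=\frac p4 .
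\]

\subsection{Agreement on One Set Spreads to Another}

\begin{lemma}\label{lem:spread}
Let $0\le\ell\le t/2$ and $s\ge1$ be integers. Let $A$ be a uniform $t$-set, $J$ an independent uniform $\ell$-set, and $S,S'$ independent uniform $k$-supersets of $A\cup J$. Then
\[
\Pr\big[f_S\equiv_Af_{S'}\text{ and }\del_J(f_S,f_{S'})\ge s\big]\le2^{-s}.
\]
Consequently, $\E\big[\one\{f_S\equiv_Af_{S'}\}\cdot(3/2)^{\del_J(f_S,f_{S'})}\big]\le2$.
\end{lemma}

\begin{proof}
Condition on $W=A\cup J$, on $L=A\cap J$, and on $S,S'$. Let $a=\ell-|L|$ and $b=t-|L|$, so that $a\le b/2$. Under the conditioning, $X=J\setminus A$ is a uniform $a$-subset of the $(a+b)$-set $W\setminus L$. It determines $A=W\setminus X$ and $J=L\cup X$.

Call $X$ \emph{bad} if the event in the lemma occurs. Suppose that $X$ and $X'$ are bad. We have
\[
(L\cup X)\setminus(X\cap X')\subseteq W\setminus X',
\]
and the two colorings agree on $W\setminus X'$. Hence $|X\cap X'|\ge\del_{L\cup X}(f_S,f_{S'})\ge s$. So the bad sets form an $s$-intersecting family. It is empty if $s>a$. Otherwise Theorem~\ref{thm:katona} bounds its density by
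\[
\binom{a+b}{a-s}\Big/\binom{a+b}a=\prod_{i=0}^{s-1}\frac{a-i}{b+1+i}\le2^{-s}.
\]
The expectation in the second claim is then at most $1+\sum_{s\ge1}\big((3/2)^s-(3/2)^{s-1}\big)2^{-s}=2$.
\end{proof}

\subsection{Choosing the Cluster}

An \emph{anchor} is a pair $\omega=(A,a)$, where $A$ is a $t$-set and $a$ is a coloring of $A$. Its \emph{cluster} is the family $\cC_\omega$ of $k$-sets $S\supseteq A$ with $f_S\equiv_Aa$. We attach two numbers to it:
\begin{align*}
\eps_\omega&=\Pr\big[S\in\cC_\omega\text{ and }f_S\equiv_Bf_{S_1}\big],\\
M_\omega&=\E\big[\one\{|J|\le t/2\}\cdot\one\{S,S'\in\cC_\omega\}\cdot(3/2)^{\del_J(f_S,f_{S'})}\big].
\end{align*}
In the first line, $B,S,S_1$ are drawn as in the Z-test, given $A$. In the second, $J\sim\mu_\beta$ and, if $|J|\le t/2$, the sets $S,S'$ are independent uniform $k$-supersets of $A\cup J$.

\begin{lemma}\label{lem:anchor}
There is an anchor $\omega$ with $\eps_\omega\ge\eps/2$ and $M_\omega\le e^r$.
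\end{lemma}

\begin{proof}
Draw $A$ and $S_0$ as in the Z-test, and let $\omega=(A,f_{S_0}|_A)$. Then $\E\eps_\omega\ge\eps$. Also $\E M_\omega\le\E_A\sum_aM_{(A,a)}\le2$, by Lemma~\ref{lem:spread} applied to each size of $J$. So some anchor satisfies $\eps_\omega-\eps M_\omega/4\ge\eps/2$. Since $M_\omega\ge0$ and $\eps_\omega\le1$, it has $\eps_\omega\ge\eps/2$ and $M_\omega\le4/\eps$.
\end{proof}

We fix such an anchor $\omega=(A,a)$ and write $\cC=\cC_\omega$.

\begin{defn}[Reference Distribution]
The distribution $P$ of $(Y,J,B,S,S_1)$ is defined as follows.
\begin{itemize}
\item Draw $Y\sim\mu_p$. Form $J$ by keeping each element of $Y$ independently with probability $1/4$.
\item If $|Y|>t/2$, let $B=S=S_1=\bot$.
\item Otherwise, without looking at $J$, draw a uniform $t$-set $B\supseteq Y$, and then independent uniform $k$-sets $S\supseteq A\cup B$ and $S_1\supseteq B$.
\end{itemize}
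Let $\cE$ be the event that $|Y|\le t/2$, $S\in\cC$ and $f_S\equiv_Bf_{S_1}$.
\end{defn}

Note that $J\sim\mu_\beta$ under $P$. Markov's inequality gives $P(|Y|\le t/2)\ge1/2$, and on this event $B$ is a uniform $t$-set. Hence
\begin{equation}\label{eq:PE}
P(\cE)=P(|Y|\le t/2)\cdot\eps_\omega\ge e^{-r}.
\end{equation}

The next lemma says that members of the cluster remain consistent under any distribution that is close to $P$ in relative entropy. It makes no assumption on the dependence between $S$ and $S'$.

\begin{lemma}\label{lem:tilt}
Let $(J,S,S')$ be random with $S,S'\in\cC$ always. Suppose that the laws of $(J,S)$ and $(J,S')$ both have relative entropy at most $K$ with respect to the law of $(J,S)$ under $P$. Then
\[
\E\del_J(f_S,f_{S'})\le5(2K+r).
\]
\end{lemma}

\begin{proof}
Given $J$, draw $S^*$ from $P(S\in\cdot\mid J,\ S\in\cC)$, independently of $(S,S')$. Let $\widetilde Q$ be the law of $(J,S,S^*)$. Let $\widetilde P$ be the law obtained by drawing $J\sim\mu_\beta$ and then two independent samples $S,S^*$ from $P(S\in\cdot\mid J)$. By the chain rule,
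\[
\KL(\widetilde Q\|\widetilde P)\le K+\E_{\widetilde Q}\ln\frac1{P(S\in\cC\mid J)}\le2K.
\]
For the last inequality, apply Fact~\ref{fact:kl}(i) with $\varphi=0$ to the two conditional laws of $S$ given $J$, and use the chain rule again.

Under $P$, given $J$ and $S\ne\bot$, the set $S$ is a uniform $k$-superset of $A\cup J$ by symmetry. Also, $S\ne\bot$ forces $|J|\le t/2$. Therefore
\[
\E_{\widetilde P}\big[\one\{S,S^*\in\cC\}\cdot(3/2)^{\del_J(f_S,f_{S^*})}\big]\le M_\omega\le e^r .
\]
Fact~\ref{fact:kl}(i) now gives $\ln(3/2)\cdot\E\del_J(f_S,f_{S^*})\le2K+r$. The same bound holds with $S'$ in place of $S$. The lemma follows from the triangle inequality and $2/\ln(3/2)<5$.
\end{proof}

\section{Soundness Analysis II: From the Cluster to a Table}\label{sec:table}

Let $\nu$ be the law of $Y$ under $P(\cdot\mid\cE)$, and let $q_i=q_i(Y_{<i})$ be the probability under $\nu$ that $i\in Y$, given the first $i-1$ coordinates. By~\eqref{eq:PE} and the chain rule,
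\begin{equation}\label{eq:chain}
\sum_{i=1}^n\E_\nu\kl(q_i,p)=\KL(\nu\|\mu_p)\le r.
\end{equation}

\begin{defn}[The Table]\label{def:table}
On input $Z\subseteq[n]$, run the following procedure, whose random choices form the seed $\zeta$.
\begin{itemize}
\item For $i=1,\dots,n$ in turn, put $i$ in $Y$ with probability $\min\{1,q_i/\pi\}$ if $i\in Z$, and with probability $(q_i-\pi)_+/(1-\pi)$ if $i\notin Z$.
\item Draw $(B,S,S_1)$ from $P(\cdot\mid Y,\cE)$.
\item Output $h(Z,\zeta)=f_S$.
\end{itemize}
\end{defn}

If $Z\sim\mu_\pi$, then step $i$ puts $i$ in $Y$ with conditional probability $\min\{\pi,q_i\}+(q_i-\pi)_+=q_i$. Thus $Y\sim\nu$, and $(Y,B,S,S_1)$ has the same law as under $P(\cdot\mid\cE)$. Since $\mu_\pi$ has full support, this also shows that all the conditional laws in the procedure are defined, for every input $Z$.

Now draw a correlated triple $(Z,Z',I)$ and run the procedure on $Z$ and on $Z'$ with independent seeds. Call the results $(Y,B,S,S_1)$ and $(Y',B',S',S_1')$, and let
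\[
J=Z\cap I\cap Y\cap Y'.
\]
Let $Q$ be the law of $(Y,J,B,S,S_1)$ in this experiment. The two runs play symmetric roles, so $(Y',J,B',S',S_1')$ also has law $Q$.

\begin{lemma}\label{lem:coupling}
We have $\E|(Z\cap I)\setminus J|\le r$ and $\KL(Q\|P)\le10r$.
\end{lemma}

\begin{proof}
Condition on the first $i-1$ coordinates of $Z,Z',I,Y,Y'$. This determines $q_i=q_i(Y_{<i})$ and $q_i'=q_i(Y'_{<i})$, and it does not affect the law of $(Z_i,Z_i',I_i)$. The events $i\in Y$, $i\in Z\cap I$ and $i\in J$ then have respective probabilities $q_i$, $\beta=\pi/2$ and
\[
\theta_i=\beta\cdot\min\{1,q_i/\pi\}\cdot\min\{1,q_i'/\pi\}\le\min\{q_i,\beta\}.
\]
Since $1-xy\le(1-x)+(1-y)$ for $x,y\in[0,1]$, Lemma~\ref{lem:psi}(i) gives
\[
\beta-\theta_i\le\frac{(\pi-q_i)_++(\pi-q_i')_+}2\le\frac{\kl(q_i,p)+\kl(q_i',p)}2 .
\]
By~\eqref{eq:chain}, we get $\E|(Z\cap I)\setminus J|=\sum_i\E(\beta-\theta_i)\le r$.

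Under $P$, each element independently lies in $J$, in $Y\setminus J$, or outside $Y$, with probabilities $(\beta,3\beta,1-p)$. In our experiment the conditional probabilities are $(\theta_i,q_i-\theta_i,1-q_i)$. We have conditioned on more than the past of $(Y,J)$, but by convexity this only increases the terms in the chain rule. So Lemma~\ref{lem:psi}(ii) yields
\[
\KL(Q_{Y,J}\|P_{Y,J})\le\sum_i\E\big[4\kl(q_i,p)+5(\beta-\theta_i)\big]\le9r .
\]
Given $(Y,J)$, the triple $(B,S,S_1)$ has law $P(\cdot\mid Y,\cE)$ under $Q$ and law $P(\cdot\mid Y)$ under $P$. Its contribution to the chain rule is therefore
\[
\E_\nu\ln\frac1{P(\cE\mid Y)}\le\ln\E_\nu\frac1{P(\cE\mid Y)}\le\ln\frac1{P(\cE)}\le r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:table}
The table of Definition~\ref{def:table} satisfies the hypothesis of Theorem~\ref{thm:decode} with $\Delta=106r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coupling} and data processing, Lemma~\ref{lem:tilt} applies with $K=10r$. Hence
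\[
\E\del_{Z\cap I}(f_S,f_{S'})\le\E\del_J(f_S,f_{S'})+\E|(Z\cap I)\setminus J|\le105r+r.\qedhere
\]
\end{proof}

\section{Putting Things Together}\label{sec:together}

We first prove a version of Theorem~\ref{thm:main} with a free parameter $\kappa$. Let $C_0=2\cdot10^5$.

\begin{theorem}\label{thm:generic}
There is a coloring $g$ of $[n]$ such that, for every $\kappa\in(0,1]$, at least an $\eps/4$ fraction of the $k$-sets $S$ satisfy
\[
\agr_{S,\sigma}(f_S,g)\ge\exp\Big(-82r-d\big\lfloor C_0\,\kappa d\,(1+12\kappa)^d\,r\big\rfloor\Big),\qquad\text{where }\sigma=\frac{\kappa t}{128k}.
\]
\end{theorem}

\begin{proof}
Let $g$ be the coloring given by Theorem~\ref{thm:decode} for our table. It does not depend on $\kappa$. Put $\Lambda=C_0\kappa d(1+12\kappa)^dr$, and adjoin an independent set $R\sim\mu_\kappa$ to both $P$ and $Q$.

In the experiment that defines $Q$ we have $J\subseteq Z$, $J\subseteq Y\subseteq B$ and $f_S\equiv_Bf_{S_1}$. So $\mat_{J\cap R}(f_{S_1},g)\le\mat_{Z\cap R}(f_S,g)$. Since $208\cdot106\le C_0/8$, Theorem~\ref{thm:decode} and Lemma~\ref{lem:table} give
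\[
\E_Q\mat_{J\cap R}(f_{S_1},g)\le\Lambda/8 .
\]
By Lemma~\ref{lem:coupling} and the chain rule, we also have $\E_{S_1\sim Q}\KL(Q_{J\mid S_1}\|P_{J\mid S_1})\le10r$.

\emph{Many sets are good.} Call a $k$-set $S_1$ in the support of $Q$ \emph{good} if
\[
\E_Q\big[\mat_{J\cap R}(f_{S_1},g)\mid S_1\big]\le\Lambda/2\qquad\text{and}\qquad\KL(Q_{J\mid S_1}\|P_{J\mid S_1})\le40r.
\]
By Markov's inequality, $S_1$ is good with $Q$-probability at least $1/2$. Under $P(\cdot\mid|Y|\le t/2)$, the set $S_1$ is uniform and $\cE$ has probability $\eps_\omega\ge\eps/2$. The law of $S_1$ under $Q$ is its law given $\cE$, so it is at most $2/\eps$ times the uniform law. Hence at least an $\eps/4$ fraction of all $k$-sets are good.

\emph{Good sets agree with $g$.} Fix a good $S_1$. Let $\cH$ be the event $\del_{J\cap R}(f_{S_1},g)\le d\lfloor\Lambda\rfloor$. Markov's inequality and~\eqref{eq:mat} give $Q(\cH\mid S_1)\ge1/2$. By Fact~\ref{fact:kl}(ii), $P(\cH\mid S_1)\ge\frac14e^{-80r}\ge e^{-81r}$. Form $T_0$ by keeping each element of $J\cap R$ independently with probability $1/2$. On $\cH$, the set $T_0$ avoids a minimum deletion set with probability at least $2^{-d\lfloor\Lambda\rfloor}$. Therefore
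\begin{equation}\label{eq:T0}
P(f_{S_1}\equiv_{T_0}g\mid S_1)\ge e^{-81r-d\lfloor\Lambda\rfloor}.
\end{equation}

It remains to compare $T_0$ with the random set in the definition of $\agr$. Let $\alpha(s)$ be the probability that $f_{S_1}$ and $g$ agree on a uniform $s$-subset of $S_1$, with $\alpha(s)=0$ for $s>k$. This function is nonincreasing. Under $P$, the joint law of $(T_0,S_1)$ is invariant under all permutations of $[n]$. So, given $S_1$ and $|T_0|$, the set $T_0$ is a uniform subset of $S_1$ of that size. For the same reason, the law of $|T_0|$ given $S_1$ equals its law given $|Y|\le t/2$. That event has probability at least $1/2$, and unconditionally $T_0\sim\mu_{\kappa t/(32n)}$. Thus the left side of~\eqref{eq:T0} is at most $2\E\alpha(\mathrm{Bin}(n,\kappa t/(32n)))$.

Among the $n$ trials of this binomial variable, choose $k$ disjoint blocks of size $\lfloor n/k\rfloor\ge n/(2k)$. Each block contains a success with probability at least $1-e^{-\kappa t/(64k)}\ge\sigma$. So the variable stochastically dominates $\mathrm{Bin}(k,\sigma)$, and the left side of~\eqref{eq:T0} is at most
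\[
2\E\alpha(\mathrm{Bin}(k,\sigma))=2\agr_{S_1,\sigma}(f_{S_1},g).
\]
As $2\le e^r$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), take $\kappa=1$, so that $\sigma=t/(128k)$. Disjoint edges fall into the random subset independently, each with probability at least $\sigma^d$. Hence $\agr_{S,\sigma}(f_S,g)\le\exp(-\sigma^d\mat_S(f_S,g))$. For the sets given by Theorem~\ref{thm:generic}, inequality~\eqref{eq:mat} then yields
\[
\del_S(f_S,g)\le d\,(128k/t)^d\,(82+C_0d^213^d)\,r\le(Ck/t)^d\,r
\]
for a suitable absolute constant $C$.

For (b), take $\kappa=1/(4C_0d\min\{d,r\})$. Then $(1+12\kappa)^d\le2$, so the quantity inside the floor in Theorem~\ref{thm:generic} is at most $r/(2\min\{d,r\})$. If $r\le d$, the floor is zero. If $r>d$, then $d$ times the floor is at most $r/2$. In both cases $\agr_{S,\sigma}(f_S,g)\ge e^{-83r}$. This is (b) with $c=1/(512C_0)$.
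\end{proof}

\section{From the Z-Test to the Other Results}\label{sec:consequences}

\subsection{The V-Test}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
Let $\gamma=1/(2m-1)$. For a $k$-set $S$ and a $t$-set $A\subseteq S$, let $\alpha(S,A)=\Pr_{S'\supseteq A}[f_S\equiv_Af_{S'}]$. The V-test accepts with probability $\E\alpha(S,A)$, and the Z-test accepts with probability $z=\E[\alpha(S,A)\alpha(S,B)]$.

Call $(S,A)$ \emph{popular} if $\alpha(S,A)\ge\eta/2$. Let $b(A)=\Pr_{S\supseteq A}[(S,A)\text{ is popular}]$ and $x=\E b(A)^2$. If $(S,A)$ is popular and $f_{S'}\equiv_Af_S$, then $(S',A)$ is popular as well. So popular pairs satisfy $\alpha(S,A)\le b(A)$, and
\[
\gamma+\eta\le\E\alpha(S,A)\le\frac\eta2+\E\big[\one\{(S,A)\text{ is popular}\}\cdot b(A)\big]=\frac\eta2+x.
\]

Now draw independent uniform $t$-sets $A_1,\dots,A_m$ and a uniform $k$-set $S$ containing all of them. This is possible because $mt\le k$. By symmetry, each $(S,A_i)$ is distributed as $(S,A)$ in the V-test, and for $i\ne j$ the triple $(S,A_i,A_j)$ is distributed as $(S,A,B)$ in the Z-test. Let $\chi_i$ indicate that $(S,A_i)$ is popular. Since $0\le b\le1$,
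\begin{equation}\label{eq:border}
\sum_{i=1}^m\chi_i\,b(A_i)\le\max_ib(A_i)+\sum_{i<j}\chi_i\chi_j .
\end{equation}
The left side has expectation $mx$, and $\E\chi_i\chi_j\le4z/\eta^2$. Let $b^*$ be the quantile function of $b(A)$. The variables $b(A_i)$ are independent, so the Cauchy--Schwarz inequality gives
\[
\E\max_ib(A_i)=\int_0^1b^*(u)\,mu^{m-1}\,du\le m\sqrt{x\gamma}\le\frac m2(x+\gamma).
\]
Taking expectations in~\eqref{eq:border}, we obtain
\[
\binom m2\frac{4z}{\eta^2}\ge\frac m2(x-\gamma)\ge\frac{m\eta}4,
\]
and hence $z\ge\eta^3/(8m)$.
\end{proof}

\subsection{Hamming Distance and Constraints}

\begin{lemma}\label{lem:hit}
Let $\cH$ consist of a $\delta$ fraction of the $j$-subsets of a set $V$, where $|V|\ge k$. Draw $s\sim\mathrm{Bin}(k,\sigma)$ and a uniform $s$-set $T\subseteq V$. Then $T$ contains no member of $\cH$ with probability at most $2\exp(-\delta\sigma k/(8j))$.
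\end{lemma}

\begin{proof}
The bound exceeds $1$ if $\sigma k<2j$, so assume otherwise. By the Chernoff bound, $s<\sigma k/2$ with probability at most $e^{-\sigma k/8}$. For $s\ge\sigma k/2$, generate $T$ by taking the union of $\lfloor s/j\rfloor\ge\sigma k/(4j)$ independent uniform $j$-sets and padding it with random elements. All these $j$-sets lie outside $\cH$ with probability at most $e^{-\delta\sigma k/(4j)}$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:hamming} and~\ref{cor:csp}]
We use Theorem~\ref{thm:main}(b), where $\sigma k\ge ct/d^2$.

For Corollary~\ref{cor:hamming}, let $S$ satisfy (b), and suppose that $f_S$ and $g$ differ on a $\delta$ fraction of its $j$-subsets. Lemma~\ref{lem:hit} with $V=S$ gives $e^{-83r}\le2\exp(-\delta\sigma k/(8j))$. Thus $\delta=O(jd^2r/t)$.

For Corollary~\ref{cor:csp}, let $\eps>0$ be the acceptance probability. Draw a uniform $k$-set $S$ and keep each of its elements with probability $\sigma$ to form $T$. Then $f_S\equiv_Tg$ with probability at least $(\eps/4)^{84}$. When this happens, $T$ contains no $j$-set whose constraint $g$ violates. Lemma~\ref{lem:hit} with $V=[n]$ gives $(\eps/4)^{85}\le\exp(-\delta\sigma k/(8j))$.
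\end{proof}

\subsection{Unbounded Arity}

\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
Forget the labels of all sets of size greater than $d=2\ell$. This cannot decrease the acceptance probability. Apply Theorem~\ref{thm:main}(b), and extend $g$ to larger sets arbitrarily. With $c'=\sqrt{c/2}$ we have $\sigma\ge ct/(2k\ell r)\ge\ell/k$.

Let $S$ satisfy (b), and let $T$ contain each element of $S$ independently with probability $\ell/k$. With probability at least $(\eps/4)^{83}$, the colorings $f_S$ and $g$ agree on all nonempty subsets of $T$ of size at most $2\ell$. With probability at least $1/2$, we have $|T|\le2\ell$. Both events are decreasing in $T$, and decreasing events are positively correlated under a product measure~\cite{Har60}. So both hold with probability at least $(\eps/4)^{84}$, and then the colorings agree on every nonempty subset of $T$.
\end{proof}

\subsection{Tightness}

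\begin{proposition}\label{prop:tight}
The following ensembles exist over a sufficiently large alphabet.
\begin{itemize}
\item[(i)] Let $t\le k/4$ and let $M\le k/(3d)$ be a positive integer. Some ensemble passes the Z-test with probability at least $\eps=\exp(-6M(3t/k)^d)$, although for every coloring $g$ at most $n^d$ sets $S$ have $\del_S(f_S,g)<M$.
\item[(ii)] Some ensemble passes the V-test with probability at least $t/(2k-t)$, although for every coloring $g$ at most a $k^2/n$ fraction of the sets $S$ have $\del_S(f_S,g)\le k-2$.
\end{itemize}
\end{proposition}

In (i) we have $M=\frac16(k/3t)^d\ln(1/\eps)$. In both parts, the fraction of sets that are close to $g$ tends to zero as $n\to\infty$ with the other parameters fixed.

\begin{proof}
(i) In each $S$, independently choose $M$ disjoint random $d$-sets, one after another. Let $f_S$ color them with a symbol private to $S$, and color all other edges $0$. A coloring $g$ uses at most $n^d$ symbols. If it does not use the symbol of $S$, then $\del_S(f_S,g)\ge M$.

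The test accepts if no chosen edge of a queried set lies inside $A\cup B$. Fix the queries. Whenever an edge is chosen, at least $2k/3$ vertices are available, and at most $2t$ of them lie in $A\cup B$. So the edge lies inside $A\cup B$ with conditional probability at most $(3t/k)^d\le3/4$. The expected acceptance probability is therefore at least $(1-(3t/k)^d)^{3M}\ge\eps$, and some choice of the edges attains it.

(ii) Let $f_S$ be constantly $\min S$. The test accepts if the least element of $S\cup S'$ lies in $A$. This has probability $\E[t/|S\cup S'|]\ge t/(2k-t)$. If $\del_S(f_S,g)\le k-2$, then some $v\in S$ other than $\min S$ has $g(\{v\})=\min S$. In particular $g(\{v\})\in S\setminus\{v\}$. By a union bound, such a $v$ exists with probability at most $k(k-1)/(n-1)\le k^2/n$.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:open}

We have shown that local hypergraphs which pass the Z-test with probability $\eps$ are explained, on an $\Omega(\eps)$ fraction of the sets, by a global hypergraph and a few vertex deletions. We have also located the threshold at which two queries suffice. Several questions remain.

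The arity enters our argument only in Sections~\ref{sec:decode} and~\ref{sec:together}. We do not know whether any dependence on it is needed in Theorem~\ref{thm:main}(b).

\begin{problem}
Does Theorem~\ref{thm:main}(b) hold with $\sigma=\Omega(t/k)$ for all $d$, possibly with a larger constant in place of $83$?
\end{problem}

The proof of Theorem~\ref{thm:V} packs a whole number of $t$-sets into $S$, and this is its only use of divisibility.

\begin{problem}
Is the threshold of the V-test equal to $t/(2k-t)$ for all $t\le k/2$?
\end{problem}

Finally, our ensembles use all $\binom nk$ sets, whereas for $d=1$ much sparser families suffice~\cite{BLM24,DDL24,OS25}.

\begin{problem}
Does an analogue of Theorem~\ref{thm:main}(a) hold for colorings of the faces of size at most $d$ of some family of bounded-degree complexes?
\end{problem}

\appendix

\section{Proof of Lemma~\ref{lem:psi}}\label{app:psi}

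As a function of $x$, $\Psi(x,y)$ has derivative $\ln(x/y)$ and second derivative $1/x$, and it vanishes together with its derivative at $x=y$. Hence
\begin{equation}\label{eq:quad}
\frac{(y-x)^2}{2y}\le\Psi(x,y)\le\frac{(y-x)^2}y\qquad\text{for }0\le x\le y,
\end{equation}
where the upper bound follows from $\ln s\le s-1$.

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
(i) Suppose that $u=p/2-q>0$. Then $\kl(q,p)\ge\Psi(q,p)\ge(p/2+u)^2/(2p)\ge u$.

(ii) Let $\delta=\beta-\theta\in[0,p/4]$. The relative entropy in question is
\[
\Psi(\theta,\beta)+\Psi(q-\theta,3\beta)+\Psi(1-q,1-p).
\]
The first term is at most $\delta$, because $\theta\le\beta$. It therefore suffices to show that the second term is at most $4\Psi(q,p)+4\delta$.

For all $x\ge0$ we have $\Psi(x,3\beta)\le3\Psi(x+\beta,4\beta)$. For $x\le3\beta$ this follows from~\eqref{eq:quad}, and for $x\ge3\beta$ it follows by comparing second derivatives. Taking $x=q-\theta$ gives $\Psi(q-\theta,3\beta)\le3\Phi$, where $\Phi=\Psi(q+\delta,p)$.

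Put $s=(q+\delta)/p>0$, so that $\Phi/p=s\ln s-s+1$. We have $\ln s\le1+\Phi/p$. This is clear for $s\le e$, and for $s>e$ it holds because $\ln s-1\le s(\ln s-1)$. By convexity,
\[
\Phi\le\Psi(q,p)+\delta\ln s\le\Psi(q,p)+\delta+\Phi/4 .
\]
Thus $3\Phi\le4\Psi(q,p)+4\delta$, as required.
\end{proof}

\end{document}
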